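# Moving and Forgetting Yield Harmonic Links: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract**

Chaintreau, Fraigniaud and Lebhar showed that a lattice turns into a navigable small world when the heads of its long-range links perform random walks and are forgotten at a rate inversely proportional to their age. Their main theorem states that the stationary links are nearly $k$-harmonic in dimension $k$. Its proof combines a Chernoff bound with a Gaussian approximation of the walk, derived from Stirling's formula. We give a one-page proof that uses neither. The probability of a link is a series indexed by its age. We locate the largest term of this series by comparing two successive terms, and this makes exponential tail estimates unnecessary. The resulting bounds match up to a constant factor, which removes a factor $\ln^{k/2}$ from the original upper bound. We also supply a parity condition without which the original lower bound fails for $k\ge2$. The $O(\ln^{2+\epsilon}d)$ bound for greedy routing follows for all sources and targets.

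**Keywords:** Small worlds, move-and-forget, greedy routing, harmonic distribution, random walks.

# 1 Introduction

Give every node of $\mathbb Z^k$ one extra link, pointing at any given node at distance $d$ with probability roughly $1/d^k$. Kleinberg [6] discovered that, with this *$k$-harmonic* distribution, a message finds its target in a polylogarithmic expected number of steps by always moving to the neighbor closest to the target. Such a network is called *navigable*.

## 1.1 Navigability from mobility

Chaintreau, Fraigniaud and Lebhar [2] explained how this distribution can arise without being designed. In their *move-and-forget* process (M&F), the head of each link performs a random walk. A link of age $a$ is forgotten with probability about $1/a$, and its head then restarts from its tail. At stationarity, a link has displacement $\mathbf d$ with probability

$$f(\mathbf d)=\sum_{a\ge0}\pi(a)\Pr\{X(a)=\mathbf d\},$$

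where $X$ is the walk, $\pi(a)$ is proportional to $1/(a\ln^{1+\epsilon}a)$ for $a\geq 2$, and $\epsilon>0$ is a parameter. Let $\|\cdot\|$ be the $\ell_\infty$ norm. Theorem 1 of [2] asserts that, when all the $|d_i|$ are large enough,

$$\frac{c}{\|\mathbf d\|^k\ln^{1+\epsilon}\|\mathbf d\|}\le f(\mathbf d)\le\frac{c'\,\ln^{k/2}\|\mathbf d\|}{\|\mathbf d\|^k\ln^{1+\epsilon}\|\mathbf d\|}.\tag{1}$$

Navigability is then deduced from the lower bound.

## 1.2 Earlier proofs

Let $n=\|\mathbf d\|$. The proof in [2] cuts the series at age $n^2/(64\ln n)$. Younger links are handled by a Chernoff bound. For older links, Stirling's formula and an expansion of the entropy function give Gaussian bounds, which must hold uniformly into the range of moderate deviations. A further lemma estimates the resulting series with its logarithmic weights.

We know of no other proof of (1). The closest argument we know is due to Mimica and Šebek [9, Proposition 3.2], who obtain matching bounds for a series of the same form, with the nearest-neighbor walk and faster decaying weights. Their hypotheses exclude the weights of M&F, although their method can be adapted to them. It takes as inputs the Gaussian upper bound of Hebisch and Saloff-Coste [5] and a local central limit theorem [8], and integrates both over time. Thus both proofs first determine the Gaussian profile of the walk, and then sum it.

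## 1.3 Sketch of our proof

We never determine that profile. Set the logarithm aside, and consider the terms $w(a)=\Pr\{X(a)=\mathbf d\}/a$. The size of the central binomial coefficient gives $w(a)\le a^{-1-k/2}$. This bound ignores $\mathbf d$, and it is far too weak for young links.

However, the ratio $w(a-2)/w(a)$ is an explicit rational function, and it shows that $w$ reaches its maximum at an age $\Omega(n^2)$. The weak bound, applied *at that one age*, gives $w(a)=O(n^{-k-2})$ *at every age*. Hence the first $n^2$ terms add up to $O(n^{-k})$, and the weak bound gives the same for the others. For the lower bound, Chebyshev's inequality and a count of lattice points show that $n^2$ of the terms do have order $n^{-k-2}$.

## 1.4 Our results

The statement (1) needs one correction. Each step of the walk changes every coordinate by $\pm1$, so all coordinates of $X(a)$ have the parity of $a$. Call $\mathbf d$ *admissible* if its coordinates are all even or all odd. Then $f$ vanishes at every other vector. For $k\ge2$, the lower bound in (1) is therefore false at $(m+1,m,\dots,m)$, however large $m$ is. For $k=1$, every vector is admissible.

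We prove that

$$f(\mathbf d)=\Theta\!\left(\frac1{\|\mathbf d\|^k\ln^{1+\epsilon}\|\mathbf d\|}\right)$$

for every admissible $\mathbf d$ with $\|\mathbf d\|\ge2$ (Theorem 1). This gives the upper bound of (1) without the factor $\ln^{k/2}\|\mathbf d\|$, and the lower bound wherever it is true. The individual coordinates are no longer required to be large. The routing theorem of [2] follows with no parity restriction (Theorem 2). Table 1 compares the tools used.

| | Young links | Old links | Ratio of the two bounds |
|---|---|---|---|
| Chaintreau, Fraigniaud and Lebhar [2] | Chernoff bound | Gaussian bounds from Stirling's formula | $O(\ln^{k/2}n)$ |
| Mimica and Šebek [9] (related series) | Gaussian upper bound | Gaussian upper bound, local limit theorem | $O(1)$ |
| This paper | Ratio of two terms | Central binomial bound, Chebyshev's inequality | $O(1)$ |

Table 1: Tools used to estimate the distribution of the links

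## 1.5 Related works

Before M&F, Clauset and Moore [3] and Sandberg and Clarke [12] proposed rewiring rules driven by the searches made in the network. Kniesburges, Koutsopoulos and Scheideler [7] later built a self-stabilizing small-world protocol on M&F. A walk observed at an independent random time is an instance of discrete subordination [1]. Motions restarted at heavy-tailed times are also studied in physics, under the name of stochastic resetting [10].

Our ingredients are classical. Finding a largest term from the ratio of successive terms is the textbook treatment of the binomial distribution [4, Chapter VI]. For $k=1$, the quantity $n\,w(a)$ is the probability that the walk first reaches $n$ at time $a$ [4, Chapter III]. The bound on the central binomial coefficient is the usual Wallis product estimate. The series for $f$ is from [2], and the routing analysis is Kleinberg's halving argument [6], also used in [2]. We prove these last two steps in the appendix for completeness. Our contribution is the argument of Section 3.

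# 2 The Move-and-Forget Process

## 2.1 Process description

Fix an integer $k\ge1$ and a real $\epsilon>0$. All constants depend on $k$ and $\epsilon$ only.

### 2.1.1 Moving

Let $X$ be the walk in $\mathbb Z^k$, started at the origin, whose coordinates are independent walks with fair $\pm1$ steps. Thus

$$\Pr\{X(a)=\mathbf d\}=\prod_{i=1}^kp_a(d_i),\qquad\text{where}\quad p_a(x)=2^{-a}\binom a{(a+x)/2}$$

if $|x|\le a$ and $x\equiv a\pmod 2$, and $p_a(x)=0$ otherwise. Binomial coefficients decrease away from the middle. So, among the integers $x$ with the parity of $a$, the value $p_a(x)$ is a nonincreasing function of $|x|$.

### 2.1.2 Forgetting

Each node $\mathbf u$ owns a token, and its long-range link points at the position of this token. Initially the token is at $\mathbf u$ and the link has age $0$. At each step, a link of age $a$ is forgotten with probability $\phi(a+1)$, in which case its age returns to $0$ and the token returns to $\mathbf u$. Otherwise, its age becomes $a+1$ and the token makes one step of the walk. (This is the indexing of [2, Appendix A].) The steps of the walk are independent of the forgetting decisions, and distinct nodes evolve independently.

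## 2.2 The forgetting function and the stationary regime

**Definition 1** ([2]) *Let $\phi(a)=0$ for $a\le2$, and*

$$\phi(a)=1-\frac{a-1}a\left(\frac{\ln(a-1)}{\ln a}\right)^{1+\epsilon}\quad\text{for }a\ge3.$$

Define a probability distribution $\pi$ on the ages by

$$\pi(a)=\frac\gamma{a\ln^{1+\epsilon}a}\quad\text{for }a\ge2,\qquad\pi(0)=\pi(1)=\pi(2).$$

The normalizing constant $\gamma>0$ exists because $\epsilon>0$. The next lemma is proved in Appendix A.

**Lemma 1** *The distribution of the displacement from a node to its token converges to*

$$f(\mathbf d)=\sum_{a\ge0}\pi(a)\Pr\{X(a)=\mathbf d\}.$$

In the stationary regime, the displacements of the links are therefore independent, each with distribution $f$.

# 3 Analysis of the stationary distribution

**Theorem 1** *There are constants $c,c'>0$ such that every admissible $\mathbf d\in\mathbb Z^k$ with $\|\mathbf d\|\ge2$ satisfies*

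$$\frac c{\|\mathbf d\|^k\ln^{1+\epsilon}\|\mathbf d\|}\le f(\mathbf d)\le\frac{c'}{\|\mathbf d\|^k\ln^{1+\epsilon}\|\mathbf d\|}.$$

*If $\mathbf d$ is not admissible, then $f(\mathbf d)=0$.*

The last assertion was explained in Section 1.4. For the inequalities, we start with two rough bounds in dimension 1.

**Lemma 2** *Let $a\ge1$ and $x\in\mathbb Z$. Then $p_a(x)\le1/\sqrt a$. If moreover $x\equiv a\pmod2$ and $a\ge4x^2$, then $p_a(x)\ge1/(12\sqrt a)$.*

**Proof.** For $j\ge0$,

$$p_{2j}(x)^2\le p_{2j}(0)^2=\prod_{i=1}^j\Big(\frac{2i-1}{2i}\Big)^2\le\prod_{i=1}^j\frac{2i-1}{2i+1}=\frac1{2j+1}.$$

Since $p_{2j+1}(x)$ is the average of $p_{2j}(x-1)$ and $p_{2j}(x+1)$, it is also at most $1/\sqrt{2j+1}$. This proves the first claim.

For the second, divide the integers $y\equiv a\pmod 2$ into three groups.

- Those with $|y|<|x|$ number at most $|x|\le\sqrt a/2$. By the first claim, their total probability is at most $1/2$.
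- Those with $|y|\ge2\sqrt a$ have total probability at most $1/4$ by Chebyshev's inequality, since the variance is $a$.
- The others number at most $2\sqrt a+1\le3\sqrt a$, and each has probability at most $p_a(x)$.

Hence $1\le\frac12+\frac14+3\sqrt a\,p_a(x)$. ∎

Now fix an admissible $\mathbf d$ with $n=\|\mathbf d\|\ge2$. For $a\ge1$, let

$$w(a)=\frac1a\prod_{i=1}^kp_a(d_i).$$

This term is positive exactly when $a\ge n$ and $a\equiv n\pmod2$. Lemmas 1 and 2 give

$$f(\mathbf d)=\gamma\sum_{a\ge n}\frac{w(a)}{\ln^{1+\epsilon}a}\qquad\text{and}\qquad w(a)\le a^{-1-k/2}.\tag{2}$$

The following lemma is the key step.

**Lemma 3** *For every $a\ge1$, we have $w(a)\le K/n^{k+2}$, where $K=(2k+4)^{1+k/2}$.*

**Proof.** Since $w(n)>0$ and $w(a)\to0$, the sequence $w$ attains a positive maximum at some age $b\ge n$. Let $m=b+2$. Cancelling factorials gives

$$\frac{p_{m-2}(d_i)}{p_m(d_i)}=\frac{m^2-d_i^2}{m(m-1)},\qquad\text{and so}\qquad1\le\frac{w(m-2)}{w(m)}=\frac{\prod_{i=1}^k(1-d_i^2/m^2)}{(1-2/m)(1-1/m)^k}.$$

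The last numerator is at most $1-n^2/m^2$. The last denominator is at least $1-(k+2)/m$, because $\prod_j(1-z_j)\ge1-\sum_j z_j$ for $z_j\in[0,1]$. Therefore $n^2/m^2\le(k+2)/m$, that is, $m\ge n^2/(k+2)$. As $b\ge2$, we get $b\ge m/2\ge n^2/(2k+4)$. By (2),

$$w(a)\le w(b)\le b^{-1-k/2}\le K/n^{k+2}.\qquad∎$$

**Proof of Theorem 1.** For the upper bound, note that $\ln a\ge\ln n$ throughout the series in (2). Use Lemma 3 for $a\le n^2$, and the inequality in (2) for $a>n^2$:

$$f(\mathbf d)\le\frac\gamma{\ln^{1+\epsilon}n}\left(n^2\cdot\frac K{n^{k+2}}+\int_{n^2}^\infty\frac{dz}{z^{1+k/2}}\right)=\frac{\gamma\,(K+2/k)}{n^k\ln^{1+\epsilon}n}.$$

For the lower bound, keep only the $n^2$ ages $a\equiv n\pmod 2$ with $4n^2\le a<6n^2$. For each of them, $\sqrt a\le3n$, so Lemma 2 gives $p_a(d_i)\ge1/(36n)$ for all $i$. Also $a<6n^2\le n^5$. Hence

$$f(\mathbf d)\ge n^2\cdot\frac\gamma{6n^2\,(36n)^k\,(5\ln n)^{1+\epsilon}}=\frac{\gamma}{6\cdot36^k\cdot5^{1+\epsilon}}\cdot\frac1{n^k\ln^{1+\epsilon}n}.\qquad∎$$

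# 4 Applications

In greedy routing, the current node examines its $2k$ lattice neighbors and the head of its long-range link. It forwards the message to the one closest to the target in the $\ell_1$ distance, breaking ties by a fixed rule. Admissible vectors make up a constant fraction of every large cube, so the parity condition does not hinder routing. We recover Theorem 2 of [2] as stated there (the proof is in Appendix B).

**Theorem 2** *In the stationary regime of M&F on $\mathbb Z^k$, greedy routing between any two nodes at distance $d\ge2$ takes $O(\ln^{2+\epsilon}d)$ steps in expectation.*

In applications such as the gossip protocols discussed in [2], one may want every displacement to be possible. It suffices to let each coordinate of a token move by $-1,0,+1$ with probabilities $\frac14,\frac12,\frac14$. After $a$ steps, this lazy walk is distributed as $X(2a)/2$. The proof of Lemma 1 does not depend on the step distribution, so the stationary distribution $\tilde f$ of the lazy process can be compared with $f$ term by term:

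$$\tilde f(\mathbf d)=\sum_{a\ge0}\pi(a)\Pr\{X(2a)=2\mathbf d\},\qquad f(2\mathbf d)=\sum_{a\ge0}\pi(2a)\Pr\{X(2a)=2\mathbf d\}.$$

Since $\pi(2a)\le\pi(a)\le2^{2+\epsilon}\pi(2a)$ for all $a\geq0$, we have $f(2\mathbf d)\le\tilde f(\mathbf d)\le2^{2+\epsilon}f(2\mathbf d)$. The vector $2\mathbf d$ is always admissible. Thus, with other constants, $\tilde f$ satisfies both inequalities of Theorem 1 for *every* $\mathbf d$ with $\|\mathbf d\|\ge2$.

# APPENDIX

## A Proof of Lemma 1

The age $A(t)$ of a link at time $t$ is a Markov chain. It is irreducible, since $\phi(a)<1$ for all $a$ and $\phi(a)>0$ for $a\ge3$. It is aperiodic, since it can return to $0$ in three steps or in four.

By Definition 1, $\pi(a+1)=\pi(a)(1-\phi(a+1))$ for all $a\ge0$. It follows that

$$\sum_{a\ge0}\pi(a)\phi(a+1)=\sum_{a\ge0}\big(\pi(a)-\pi(a+1)\big)=\pi(0).$$

These equations say that $\pi$ is stationary. An irreducible aperiodic chain on a countable set with stationary distribution $\pi$ satisfies $\Pr\{A(t)=a\}\to\pi(a)$ for every $a$ [11, Theorem 1.8.3]. By dominated convergence,

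$$\sum_a\big|\Pr\{A(t)=a\}-\pi(a)\big|=2\sum_a\big(\pi(a)-\Pr\{A(t)=a\}\big)^+\longrightarrow0.$$

Given $A(t)=a$, the displacement of the token is distributed as $X(a)$, because its steps are independent of the forgetting decisions. The displacement at time $t$ thus equals $\mathbf d$ with probability $\sum_a\Pr\{A(t)=a\}\Pr\{X(a)=\mathbf d\}$, which tends to $f(\mathbf d)$. ∎

## B Proof of Theorem 2

Let $\mathbf t$ be the target. Every step decreases the distance to $\mathbf t$, since some lattice neighbor is closer. No node is visited twice. So, conditionally on the links examined so far, the displacement of the link of the current node $\mathbf u$ has distribution $f$.

Suppose that $\mathbf u$ is at distance $r$ from $\mathbf t$, where $2k\le r\le d$. Consider the nodes $\mathbf v$ such that

$$|v_i-t_i|\le\frac r{2k}\quad\text{and}\quad v_i\equiv u_i\pmod2\qquad\text{for all }i.$$

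There are at least $\lfloor r/(2k)\rfloor^k\ge(r/(4k))^k$ of them, and all are within distance $r/2$ of $\mathbf t$. Each vector $\mathbf v-\mathbf u$ is nonzero and has even coordinates, so it is admissible, and $2\le\|\mathbf v-\mathbf u\|\le2r$. By Theorem 1, the link of $\mathbf u$ points at one of these nodes with probability at least

$$\Big(\frac r{4k}\Big)^k\frac c{(2r)^k\ln^{1+\epsilon}(2r)}\ \ge\ q,\qquad\text{where}\quad q=\frac c{(8k)^k\ln^{1+\epsilon}(2d)}.$$

Hence each step taken from a distance $r\ge2k$ leads to a distance at most $r/2$ with conditional probability at least $q$. For each $j\in\{0,\dots,\lfloor\log_2d\rfloor\}$, the expected number of steps taken from distances $r\geq 2k$ in $[2^j,2^{j+1})$ is therefore at most $1/q$. Fewer than $2k$ steps are taken from distances below $2k$. The expected length of the route is at most

$$2k+\frac{1+\log_2d}q=O(\ln^{2+\epsilon}d).\qquad∎$$
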